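\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}

\newcommand{\nwd}{\mathop{\sf nwd}\nolimits}
\newcommand{\Int}{\mathop{\rm Int}\nolimits}
\newcommand{\suc}{\mathop{\rm succ}\nolimits}
\newcommand{\rst}{{\upharpoonright}}
\newcommand{\plim}{\mathop{p\text{-}\mathrm{lim}}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\GG}{{\bf G}}
\newcommand{\cat}{{}^\frown}

\title{The Scarborough--Stone problem for topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
\noindent We show that the Scarborough--Stone problem, which asks
whether every product of sequentially compact spaces is countably
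compact, is independent of ZFC in the class of topological groups.
Under CH some power of a sequentially compact Boolean group fails to be
countably compact. In the other direction, we build a model, with the
continuum as large as desired, in which every separable sequentially
compact group is metrizable. In this model all products of sequentially
compact groups, and more generally of sequentially compact Mal'tsev
spaces, are $\omega$-bounded.
\end{abstract}

\section{Introduction}
Tychonoff's theorem has no counterpart for most of the weaker forms of
compactness, and their behavior in products has been a steady source of
problems in set-theoretic topology. An algebraic structure sometimes
restores productivity. The model result is the theorem of Comfort and
Ross \cite{CR} that every product of pseudocompact groups is
pseudocompact, which Reznichenko and Uspenskij \cite{RU} extended to
Mal'tsev spaces. Countable compactness is not helped in this way:
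Hru\v s\'ak, van Mill, Ramos-Garc\'ia and Shelah \cite{HMRS} solved a
problem of Comfort by constructing in ZFC two countably compact groups
whose product is not countably compact (see \cite{RST} for recent work
on powers).

Recall that a space is {\em sequentially compact} if each of its
sequences has a convergent subsequence. This property passes to
countable products but not to arbitrary ones. In 1966 Scarborough and
Stone \cite{ScSt} showed that a product of $\aleph_1$ sequentially
compact spaces is still countably compact, and asked whether the bound
on the number of factors can be dropped.

Consistent counterexamples go back to the 1970s (see \cite{RW}), and van
Douwen \cite{vD} obtained Tychonoff ones from ${\mathfrak b}={\mathfrak
c}$. Nyikos and Vaughan \cite{NV} gave a Hausdorff counterexample in
ZFC. On the positive side, Nyikos, Soukup and Veli\v ckovi\'c \cite{NSV}
proved that under PFA the answer is affirmative for hereditarily normal
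factors. The history is surveyed in \cite{Va}. The counterexamples just
mentioned are not groups, while the construction in \cite{HMRS} rests on
groups with no nontrivial convergent sequences. Thus neither line of
work decides the following case of the problem.

\begin{question}[the Scarborough--Stone problem for groups]\label{qss}
Is every product of sequentially compact topological groups countably
compact?
\end{question}

We know of no earlier answer, even a consistent one, in either
direction. The closest results concern {\em sequential} groups.
Building on the solution of Malykhin's problem by Hru\v s\'ak and
Ramos-Garc\'ia \cite{HR}, Shibakov \cite{Sh} proved that, consistently,
all countably compact sequential groups are Fr\'echet. Shakhmatov and
Shibakov \cite{ShSh} showed that this fails under $\diamondsuit$. The
methods of \cite{HR} and \cite{Sh} were later organized into the
Invariant Ideal Axiom of Hru\v s\'ak and Shibakov \cite{HS1,HS2}.

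In this paper we prove that ZFC does not decide Question~\ref{qss}. The
answer is negative under CH (Theorem~\ref{ch}). The consistent positive
answer comes from a metrization theorem: there is a model in which every
countable subset of a sequentially compact group has compact metrizable
closure (Theorem~\ref{main}). The theorem holds for all Mal'tsev spaces,
a class that includes all retracts of groups. The model satisfies
${\mathfrak b}={\mathfrak c}$, so van Douwen's counterexamples exist in
it and the algebraic hypothesis cannot be omitted.

The idea we take from \cite{Sh} is that the forcing used in \cite{HR}
preserves $\omega$-hitting families as soon as the underlying space lies
in a sequential space. A sequentially compact group need not be
sequential, so we force instead with the sequential coreflection of a
countable dense subgroup. This finer topology is no longer known to be
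regular or compatible with the multiplication. However, the algebra
guarantees that its nonempty open sets are somewhere dense in the
original topology, and this turns out to be enough. By working with
finite open covers of a compactification, rather than with neighborhoods
of one point, we make the generic set avoid all potential limits at
once.

\section{Preliminaries}
Our references for set theory and topology are \cite{Ku} and \cite{En}.
Spaces are Tychonoff, with the exception of sequential coreflections and
the admissible topologies of Definition~\ref{adm}. Ideals on $\omega$
are proper and contain all finite sets.

A space is {\em $\omega$-bounded} if its countable subsets have compact
closures. This property is productive and implies countable compactness.
For a free ultrafilter $p$ on $\omega$ we write $x=\plim x_n$ if
$\{\,n\mid x_n\in U\,\}\in p$ for every neighborhood $U$ of $x$. Each
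cluster point of a sequence is its $p$-limit for some $p$.

A space is {\em sequential} if every nonclosed set contains a sequence
converging to a point outside the set. The {\em sequential coreflection}
of a space $X$ is the topology consisting of all $U\subseteq X$ such
that every sequence converging to a point of $U$ is eventually in $U$.
It refines the topology of $X$, has the same convergent sequences, and
is sequential. A space $X$ is {\em $\varkappa$-Fr\'echet} (see
\cite{LL}) if for every open $O\subseteq X$ each point of $\overline O$
is the limit of a sequence in $O$. Open subspaces inherit this property.
A point has {\em countable $\pi$-character} if there are countably many
nonempty open sets such that each neighborhood of the point includes one
of them.

A {\em Mal'tsev space} is a space $M$ with a continuous map $m:M^3\to M$
such that $m(x,y,y)=m(y,y,x)=x$. In a group one takes
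$m(x,y,z)=xy^{-1}z$. A {\em subalgebra} is a subset closed under $m$. A
countable set generates a countable subalgebra, and the closure of a
subalgebra is a subalgebra. We need the following two results.

\begin{proposition}[\cite{RU}]\label{ru}
If $M$ is a pseudocompact Mal'tsev space, then its operation extends to
a continuous Mal'tsev operation on $\beta M$, and $\beta M$ is a
Dugundji space. In particular, compact Mal'tsev spaces are dyadic, since
Dugundji spaces are {\rm\cite{Ha}}.
\end{proposition}

\begin{proposition}[Efimov, see {\cite[3.12.12]{En}}]\label{ef}
A dyadic compact space with a dense set of points of countable character
is metrizable.
\end{proposition}

Let ${\mathcal I}$ be an ideal on $\omega$. The conditions of the {\em
Laver--Mathias--Prikry forcing} $\LL_{{\mathcal I}^*}$ are the trees
$T\subseteq\omega^{<\omega}$ with a node $s_T$, the {\em stem}, that is
comparable with all nodes of $T$ and is such that the complement of
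$\suc_T(s)=\{\,a\mid s\cat a\in T\,\}$ lies in ${\mathcal I}$ whenever
$s_T\subseteq s\in T$. The order is inclusion. This forcing is
$\sigma$-centered, and its generic branch $\dot\ell$ is a dominating
real. We write $\dot A$ for the range of $\dot\ell$, and $T_s$ for the
tree of nodes of $T$ comparable with $s$. A node $s$ {\em favors} a
statement if no condition with stem $s$ forces its negation.

A family ${\mathcal H}$ of subsets of a countable set is {\em
$\omega$-hitting} \cite{Do} if for any countably many infinite subsets
of that set, a single member of ${\mathcal H}$ has infinite intersection
with each of them. An ideal ${\mathcal I}$ is {\em tame} if for every
$Y\notin{\mathcal I}$, every $f:Y\to\omega$ and every $\omega$-hitting
ideal ${\mathcal J}$ on $\omega$ there is a $J\in{\mathcal J}$ with
$f^{-1}[J]\notin{\mathcal I}$.

A forcing {\em strongly preserves $\omega$-hitting} if to any names
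$\dot B_n$, $n\in\omega$, for infinite subsets of $\omega$ one can
assign infinite sets $E_n\subseteq\omega$ so that each ground model set
having infinite intersection with every $E_n$ is forced to have infinite
intersection with every $\dot B_n$. An $\omega$-hitting family clearly
remains $\omega$-hitting after such a forcing. The next result is due to
Brendle and Hru\v s\'ak; the wording follows \cite[Section~2.2]{HS1}.

\begin{proposition}[\cite{BH}]\label{bh}
If ${\mathcal I}$ is tame, then $\LL_{{\mathcal I}^*}$ strongly
preserves $\omega$-hitting. Strong preservation of $\omega$-hitting
passes to finite support iterations of ccc forcings.
\end{proposition}

\section{Hitting families in sequential spaces}
We first isolate the topologies with which we force.

\begin{defn}\label{adm}
A topology $\tau$ on $\omega$ is {\em admissible} if it is sequential
and $T_1$ and has no isolated points. Its nowhere dense sets then form
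an ideal $\nwd(\tau)$, and we put $\LL(\tau)=\LL_{\nwd(\tau)^*}$.
\end{defn}

For regular spaces the following lemma is contained in
\cite[Section~5]{Sh}, where it is proved by induction on scaffolds. We
cannot assume regularity, so we give a proof that uses no separation
axioms.

\begin{lemma}\label{tame}
If $\tau$ is admissible, then $\nwd(\tau)$ is tame. Hence $\LL(\tau)$
strongly preserves $\omega$-hitting.
\end{lemma}
\begin{proof}
Let $U=\Int\overline Y\neq\emptyset$, let $f:Y\to\omega$, and let
${\mathcal J}$ be an $\omega$-hitting ideal. Put
$F_n=\overline{f^{-1}(n)}$. We may assume that every $F_n$ is nowhere
dense, since otherwise some $J=\{n\}$ works.

Let $B$ be the set of points $x$ for which there is a countable
${\mathcal E}\subseteq[\omega]^\omega$ such that
$x\in\overline{f^{-1}[J]}$ whenever $J$ has infinite intersection with
every member of ${\mathcal E}$. As $B$ is countable, one family
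${\mathcal E}$ serves all points of $B$. It then serves all points of
$\overline B$, so $B$ is closed. Observe also that
\begin{equation}\label{diag}
\text{if $n_0<n_1<\cdots$, $x_k\in F_{n_k}$ and $x_k\to x$, then
$x\in B$,}
\end{equation}
as witnessed by the single set $\{\,n_k\mid k\in\omega\,\}$.

For $l\in\omega$ put $R_l=B\cup\bigcup_{n\geq l}F_n$. A convergent
sequence in $R_l$ has a subsequence that lies in $B$, or lies in one
$F_n$ with $n\geq l$, or is as in \eqref{diag}. In each case its limits
belong to $R_l$. Since $\tau$ is sequential, $R_l$ is closed. Therefore
$\overline Y\subseteq R_l\cup\bigcup_{n<l}F_n$, and the open set
$U\setminus R_l$ is nowhere dense, hence empty.

So each $x\in U$ lies in $B$ or in infinitely many $F_n$. In the latter
case \eqref{diag}, applied to a constant sequence, again gives $x\in B$.
Choose $J\in{\mathcal J}$ having infinite intersection with every member
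of ${\mathcal E}$. Then $U\subseteq B\subseteq\overline{f^{-1}[J]}$.
\end{proof}

To deal with finite covers we need a version of $\omega$-hitting for
tuples.

\begin{defn}\label{rich}
Let $\tau$ be admissible, let $1\leq r<\omega$, and let
$\T\subseteq\tau^r$. Call $\T$ {\em rich} if for every countable family
${\mathcal U}$ of nonempty open sets there is an $H=\langle\,H_i\mid
i<r\,\rangle\in\T$ such that $H_i\cap U\neq\emptyset$ for all $i<r$ and
$U\in{\mathcal U}$.

Say that $\T$ is {\em $\omega$-hitting on} an infinite set
$A\subseteq\omega$ if for every countable ${\mathcal
B}\subseteq[A]^\omega$ there is an $H\in\T$ such that $H_i\cap B$ is
infinite for all $i<r$ and $B\in{\mathcal B}$.
\end{defn}

The second property says exactly that the sets $\bigcup_{i<r}(H_i\cap
A)\times\{i\}$, $H\in\T$, form an $\omega$-hitting family of subsets of
$A\times r$. It is therefore preserved by every forcing that strongly
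preserves $\omega$-hitting. The next lemma adapts the sealing argument
of \cite{HR} to tuples.

\begin{lemma}\label{seal}
If $\tau$ is admissible and $\T\subseteq\tau^r$ is rich, then
$\LL(\tau)$ forces that $\T$ is $\omega$-hitting on $\dot A$.
\end{lemma}
\begin{proof}
Let $\dot B_n$, $n\in\omega$, be names that every condition forces to be
infinite subsets of $\dot A$. For $s\in\omega^{<\omega}$ put
$$
Z_{s,n}=\{\,a\in\omega\mid s\cat a\text{ favors }a\in\dot B_n\,\}.
$$
Choose $H\in\T$ so that every $H_i$ meets every nonempty set of the form
$\Int\overline{Z_{s,n}}$. Then $H_i\cap Z_{s,n}$ is somewhere dense
whenever $Z_{s,n}$ is. Fix a condition $T$, an $i<r$, and
$n,k\in\omega$. It suffices to find an extension of $T$ forcing
$H_i\cap\dot B_n\not\subseteq k$.

We claim that $Z_{s,n}$ is somewhere dense for some $s\in T$ extending
$s_T$. Suppose not. For each $u=s\cat a$ with $a\notin Z_{s,n}$ fix a
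condition $T^u$ with stem $u$ that forces $a\notin\dot B_n$. Let $T'$
consist of those $t\in T$ for which
$$
t(j)\notin Z_{t\rst j,n}\quad\text{and}\quad t\in T^{t\rst(j+1)}
\qquad\text{whenever }|s_T|\leq j<|t|.
$$
At each node of $T'$ extending $s_T$, only finitely many nowhere dense
sets of successors are excluded. Thus $T'$ is a condition below $T$ with
stem $s_T$. If $u\in T'$ properly extends $s_T$, then $T'_u\subseteq
T^u$. So $T'$ forces $\dot\ell(j)\notin\dot B_n$ for all $j\geq|s_T|$,
which is impossible because $\dot B_n$ is an infinite subset of $\dot
A$.

Take $s$ as in the claim and pick $a\geq k$ in $\suc_T(s)\cap H_i\cap
Z_{s,n}$. The condition $T_{s\cat a}$ has stem $s\cat a$, so it has an
extension forcing $a\in\dot B_n$.
\end{proof}

The forcing construction will turn Lemma~\ref{seal} into the following
principle.
\begin{itemize}
\item[(H)] For every admissible $\tau$ and every rich
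$\T\subseteq\tau^r$, $1\leq r<\omega$, there is an infinite
$A\subseteq\omega$ on which $\T$ is $\omega$-hitting.
\end{itemize}
Its main use does not involve any algebra.

\begin{lemma}\label{top}
Assume {\rm(H)}. Let $K$ be a nonempty compact space with no points of
countable $\pi$-character, and let $X$ be a countable dense
$\varkappa$-Fr\'echet subspace of $K$. Then some sequence in $X$ has no
subsequence converging in $K$.
\end{lemma}
\begin{proof}
Neither $K$ nor $X$ has isolated points. Identify $X$ with $\omega$ and
let $\tau$ be the sequential coreflection of $X$. Closures and interiors
below are taken in $K$.

Let $x\in U\in\tau$. No sequence in the open subset
$X\setminus\overline U$ of $X$ converges to $x$. As $X$ is
$\varkappa$-Fr\'echet, $x$ is not in the closure of
$X\setminus\overline U$, which equals the closure of
$K\setminus\overline U$. Thus
\begin{equation}\label{fat}
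U\subseteq\Int\overline U\quad\text{for every }U\in\tau.
\end{equation}
In particular $\tau$ has no isolated points, so it is admissible.

Let $\T_r\subseteq\tau^r$ consist of the tuples
$\langle\,X\setminus\overline{W_i}\mid i<r\,\rangle$, where
$\{\,W_i\mid i<r\,\}$ is an open cover of $K$. Let ${\mathcal U}$ be a
countable family of nonempty members of $\tau$. By \eqref{fat}, the sets
$\Int\overline U$, $U\in{\mathcal U}$, are nonempty. By regularity and
the assumption on $\pi$-characters, each point of $K$ has an open
neighborhood whose closure includes none of them. Choose finitely many
such neighborhoods $W_0,\dots,W_{r-1}$ covering $K$. For $U\in{\mathcal
U}$ the set $(\Int\overline U)\setminus\overline{W_i}$ is a nonempty
open subset of $\overline U$, so it meets $U$. Hence
$X\setminus\overline{W_i}$ meets $U$ for every $i<r$.

It follows that some $\T_r$ is rich. Otherwise, choose for each $r$ a
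countable family witnessing that $\T_r$ is not rich, and apply the
previous paragraph to the union of these families.

By (H), this $\T_r$ is $\omega$-hitting on an infinite $A\subseteq X$.
Suppose an infinite $B\subseteq A$ converges to $y\in K$. There is an
open cover $\{\,W_i\mid i<r\,\}$ of $K$ such that every
$B\setminus\overline{W_i}$ is infinite. This is absurd, since some $W_i$
contains $y$. So an injective enumeration of $A$ is the required
sequence.
\end{proof}

\section{Convergence in Mal'tsev spaces}
The algebraic structure is needed to verify the two hypotheses of
Lemma~\ref{top}. Call $X\subseteq K$ {\em relatively sequentially
compact} in $K$ if every sequence in $X$ has a subsequence converging in
$K$. The first two lemmas of this section are theorems of ZFC.

\begin{lemma}\label{kfu}
A relatively sequentially compact subalgebra $X$ of a Mal'tsev space $K$
is $\varkappa$-Fr\'echet.
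\end{lemma}
\begin{proof}
Let $O$ be open in $X$, and let $x\in X$ be in the closure of $O$. We
choose $a_n\in O$ recursively so that
$$
m(x,a_n,a_i)\in O\quad\text{for all }i<n.
$$
This is possible because $m(x,x,a_i)=a_i\in O$, so the set of $a\in X$
with $m(x,a,a_i)\in O$ for all $i<n$ is a neighborhood of $x$ in $X$ and
therefore meets $O$. Let a subsequence $a_{n_k}$ converge to $y\in K$.
The points $m(x,a_{n_{k+1}},a_{n_k})$ lie in $O$ and converge to
$m(x,y,y)=x$.
\end{proof}

For compact groups the next lemma is the familiar fact that countable
$\pi$-character implies metrizability. We include the argument for the
general case for completeness.

\begin{lemma}\label{pich}
A compact Mal'tsev space $K$ in which the points of countable
$\pi$-character are dense is metrizable.
\end{lemma}
\begin{proof}
By Propositions~\ref{ru} and~\ref{ef} it is enough to show that a point
$x$ of countable $\pi$-character has countable character. Let nonempty
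open sets $V_n$ witness the countable $\pi$-character of $x$, and pick
$v_n\in V_n$. Each set
$$
W_n=\{\,y\in K\mid m(y,x,v_n)\in V_n\,\}
$$
is an open neighborhood of $x$. Given $y\neq x$, use $m(y,x,x)=y$ to
find disjoint open sets $P\ni y$ and $Q\ni x$ such that $m(y,x,v)\in P$
for all $v\in Q$. If $V_n\subseteq Q$, then $y\notin W_n$. So
$\bigcap_nW_n=\{x\}$, and compactness finishes the proof.
\end{proof}

\begin{lemma}\label{metr}
Assume {\rm(H)}. A compact Mal'tsev space $K$ with a countable, dense,
relatively sequentially compact subalgebra $X$ is metrizable.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{pich} there is a nonempty open $O\subseteq K$
such that no point of $K'=\overline O$ has countable $\pi$-character in
$K$. No point of $K'$ has countable $\pi$-character in $K'$ either,
since intersecting a witnessing family with $O$ would give a witnessing
family in $K$. The set $X\cap O$ is dense in $K'$ and is
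$\varkappa$-Fr\'echet by Lemma~\ref{kfu}. By Lemma~\ref{top} it contains
a sequence with no subsequence converging in $K'$. As $K'$ is closed,
this contradicts the relative sequential compactness of $X$.
\end{proof}

\section{Boolean groups under CH}
We now turn to the negative answer. Fix a free ultrafilter $p$ on
$\omega$. We build a sequentially compact subgroup of $2^{\omega_1}$ by
adding limits one at a time, while keeping out the $p$-limit of one
fixed sequence. The approximations are countable unions of compact
subgroups of metrizable Boolean groups, as in \cite{ShSh}.

\begin{defn}
Let $\gamma<\omega_1$. A subgroup $G\subseteq2^\gamma$ is {\em layered}
if it is the union of an increasing sequence of compact subgroups $L_i$.
A homomorphism on $G$ is {\em $k$-continuous} if it is continuous on
each compact subgroup of $G$.
\end{defn}

If $L\subseteq G$ is a compact subgroup, then by the Baire category
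theorem some $L\cap L_i$ has finite index in $L$, so $L$ is included in
some $L_{i'}$. Thus it suffices to check $k$-continuity on the groups
$L_i$.

The successor step is supplied by the next lemma. The purpose of the new
coordinate is to offer two possible limits, at most one of which can
cause harm.

\begin{lemma}\label{step}
Let $G\subseteq2^\gamma$ be layered, let $e_n,c_k\in G$ for
$n,k\in\omega$, and suppose $\plim e_n\notin G$. Then there are a
layered $G'\subseteq2^{\gamma+1}$ and a $k$-continuous homomorphism
$j:G\to G'$ with $j(g)\rst\gamma=g$ for all $g\in G$, such that $\plim
j(e_n)\notin G'$ and some subsequence of $\langle\,j(c_k)\mid
k\in\omega\,\rangle$ lies in a compact subgroup of $G'$.
\end{lemma}
\begin{proof}
Write $G=\bigcup_iL_i$ as in the definition. If some $L_i$ contains
$c_k$ for infinitely many $k$, put $j(g)=g\cat0$ and $G'=j[G]$.
Otherwise, after passing to subsequences of the $c_k$ and of the $L_i$,
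we may assume that $c_k\in L_{k+1}\setminus L_k$ and that $c_k\to x$ in
$2^\gamma$.

Define a $k$-continuous homomorphism $\chi:G\to2$ as follows. Let
$\chi=0$ on $L_0$. Given $\chi$ on $L_k$, extend it to the compact group
$L_k+\{0,c_k\}$ by putting $\chi(c_k)=k\bmod2$. This extension is
continuous, since $L_k$ is clopen in that group. By Pontryagin duality
it extends further to a continuous homomorphism $L_{k+1}\to2$.

Put $j(g)=g\cat\chi(g)$ and $z=\plim j(e_n)$. Then $z\notin j[G]$,
because $z\rst\gamma=\plim e_n\notin G$. Each of $x\cat0$ and $x\cat1$
is the limit of a subsequence of the $j(c_k)$. Their sum is nonzero and
vanishes on $\gamma$, so it is not in $j[G]$. Hence one of these two
points, call it $y$, satisfies $z+y\notin j[G]$. Let $\langle\,d_k\mid
k\in\omega\,\rangle$ be a subsequence of the $j(c_k)$ converging to $y$.

We choose indices $k_0<k_1<\cdots$ and open subgroups $V_0\supseteq
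V_1\supseteq\cdots$ of $2^{\gamma+1}$ recursively. At step $i$ let $N_i$
be the group generated by $j[L_i]$ and $\{\,d_{k_l}\mid l<i\,\}$. It is
a compact subgroup of $j[G]$, so we can choose $V_i$ with
$$
z\notin N_i+V_i\quad\text{and}\quad z+y\notin N_i+V_i.
$$
Then choose $k_i$ so that $d_{k_i}\in y+V_i$.

Let $L$ be the closure of the group generated by $\{\,d_{k_l}\mid
l\in\omega\,\}$, and put $G'=\bigcup_i(j[L_i]+L)$. This group is
layered. For each $i$, the closed subgroup $N_i+V_i+\{0,y\}$ includes
$j[L_i]$, contains every $d_{k_l}$, and omits $z$. Therefore $z\notin
G'$.
\end{proof}

\begin{theorem}\label{ch}
Assume CH. For every free ultrafilter $p$ on $\omega$ there is a
sequentially compact group $G^p\subseteq2^{\omega_1}$ containing a
sequence with no $p$-limit in $G^p$. The product $\prod_pG^p$ is not
countably compact. Moreover, there is a single sequentially compact
Boolean group with a power that is not countably compact.
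\end{theorem}
\begin{proof}
Let $G_\omega\subseteq2^\omega$ be the group of finitely supported
elements, and let $e_n$ be the characteristic function of
$\{0,\dots,n\}$. For $\omega\leq\alpha\leq\beta\leq\omega_1$ we
construct groups $G_\beta\subseteq2^\beta$ and a commuting system of
homomorphisms $j_{\alpha\beta}:G_\alpha\to G_\beta$ such that
\begin{itemize}
\item[(a)] $j_{\alpha\beta}(g)\rst\alpha=g$ for all $g\in G_\alpha$;
\item[(b)] if $\alpha<\omega_1$, then $G_\alpha$ is layered and
$j_{\alpha\beta}$ is $k$-continuous;
\item[(c)] $\plim j_{\omega\beta}(e_n)\notin G_\beta$.
\end{itemize}
These conditions hold for $\beta=\omega$. To pass from $\beta$ to
$\beta+1$, apply Lemma~\ref{step} to $G_\beta$, the points
$j_{\omega\beta}(e_n)$, and a sequence in $G_\beta$ chosen by
bookkeeping. Compositions of $k$-continuous homomorphisms are
$k$-continuous, so (a)--(c) persist. By CH the bookkeeping can ensure
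that for every $\alpha<\omega_1$ and every sequence $c$ in $G_\alpha$,
the sequence $j_{\alpha\beta}\circ c$ is used at some step
$\beta\geq\alpha$.

At a limit $\delta$ put
$$
j_{\alpha\delta}(g)=\bigcup_{\alpha\leq\beta<\delta}j_{\alpha\beta}(g),
\qquad
G_\delta=\bigcup_{\omega\leq\alpha<\delta}j_{\alpha\delta}[G_\alpha].
$$
The maps $j_{\alpha\delta}$ are $k$-continuous, as one checks
coordinatewise. If $\delta$ is countable, $G_\delta$ is a union of
countably many compact subgroups. Finite sums of these are compact, so
$G_\delta$ is layered. If $\plim j_{\omega\delta}(e_n)$ were of the form
$j_{\alpha\delta}(g)$ with $\alpha<\delta$, then restricting to $\alpha$
would give $\plim j_{\omega\alpha}(e_n)=g\in G_\alpha$. So (c) holds at
$\delta$.

Put $G^p=G_{\omega_1}$ and $e^p_n=j_{\omega\omega_1}(e_n)$. By (c), the
sequence $\langle\,e^p_n\mid n\in\omega\,\rangle$ has no $p$-limit in
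$G^p$. Every sequence in $G^p$ is the image of a sequence in some
$G_\alpha$, $\alpha<\omega_1$. So it has a subsequence in
$j_{\beta+1,\omega_1}[L]$ for some $\beta<\omega_1$ and some compact
subgroup $L\subseteq G_{\beta+1}$. This image is compact and metrizable
by (b). Thus $G^p$ is sequentially compact.

Consider the sequence in $\prod_pG^p$ whose $n$th term is
$\langle e^p_n\rangle_p$. A cluster point would be its $q$-limit for
some free ultrafilter $q$, and would project to a $q$-limit of the
$e^q_n$ in $G^q$. So the product is not countably compact.

Finally, let $\Sigma\subseteq\prod_pG^p$ be the subgroup of countably
supported elements. Each sequence in $\Sigma$ lies in a countable
subproduct, so $\Sigma$ is sequentially compact. Since $\Sigma$ projects
onto every $G^p$, a power of $\Sigma$ maps continuously onto
$\prod_pG^p$. This power is not countably compact.
\end{proof}

\section{Main theorem}
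It remains to force (H). The iteration follows the pattern of \cite{HR}
and \cite{Sh}, except that the objects guessed along the way are
arbitrary admissible topologies.

\begin{lemma}\label{con}
Let $\lambda$ be a regular uncountable cardinal, $\theta=\lambda^+$, and
$S=\{\,\alpha<\theta\mid\mathop{\rm cf}\alpha=\omega_1\,\}$. Assume GCH
and $\diamondsuit(S)$. Then there is a ccc forcing extension in which
{\rm(H)} holds and ${\mathfrak b}={\mathfrak c}=\theta$.
\end{lemma}
\begin{proof}
Write the set $H(\theta)$ of all sets hereditarily of size less than
$\theta$ as a continuous increasing union of sets $N_\alpha$,
$\alpha<\theta$, each of size at most $\lambda$. By $\diamondsuit(S)$
there are $D_\alpha\subseteq N_\alpha$, $\alpha\in S$, such that
$\{\,\alpha\in S\mid D\cap N_\alpha=D_\alpha\,\}$ is stationary for
every $D\subseteq H(\theta)$.

Define a finite support iteration $\langle\,\PP_\alpha,\dot{\mathbb
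Q}_\alpha\mid\alpha<\theta\,\rangle$ with limit $\PP_\theta$, in which
$\dot{\mathbb Q}_\alpha$ names $\LL(\sigma_\alpha)$. Here
$\sigma_\alpha$ is the interpretation of $D_\alpha$, provided that
$\alpha\in S$, $D_\alpha$ is a $\PP_\alpha$-name, and its interpretation
is an admissible topology. In all other cases $\sigma_\alpha$ is a copy
of the topology of the rationals. We treat conditions as finite partial
functions whose values are nice names for trees. Then
$\PP_\theta\subseteq H(\theta)$ is ccc, and for $\alpha<\theta$ there
are at most $\lambda$ conditions in $\PP_\alpha$ and at most $\lambda$
nice $\PP_\alpha$-names for reals.

Let $\GG$ be $\PP_\theta$-generic, and write
$V_\alpha=V[\GG\cap\PP_\alpha]$. If $\alpha\in S$ or $\alpha=\theta$,
each real of $V_\alpha$ belongs to some $V_\beta$, $\beta<\alpha$. Every
step adds a dominating real, so ${\mathfrak b}={\mathfrak c}=\theta$ in
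$V_\theta$.

In $V_\theta$ let $\tau$ be admissible and let $\T\subseteq\tau^r$ be
rich. Put $\tau_\alpha=\tau\cap V_\alpha$ and $\T_\alpha=\T\cap
V_\alpha$. Fix a name $\dot\tau$ for $\tau$, and let $D$ be the set of
pairs $(\dot x,q)$ where $\dot x$ is a nice $\PP_\theta$-name for a
subset of $\omega$ and $q\Vdash\dot x\in\dot\tau$. We claim that there
is a club $C\subseteq\theta$ in $V$ such that the following hold for all
$\alpha\in C\cap S$.
\begin{itemize}
\item[(i)] $D\cap N_\alpha$ is a $\PP_\alpha$-name whose interpretation
is $\tau_\alpha$, and $\T_\alpha\in V_\alpha$.
\item[(ii)] If $F\subseteq\omega$ is in $V_\alpha$ and is not
$\tau$-closed, then $V_\alpha$ contains a sequence in $F$ that
$\tau$-converges to a point outside $F$.
\item[(iii)] If $\langle\,U_n\mid n\in\omega\,\rangle\in V_\alpha$ is a
sequence of nonempty members of $\tau$, then some $H\in\T_\alpha$
satisfies $H_i\cap U_n\neq\emptyset$ for all $i<r$ and $n\in\omega$.
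\end{itemize}
For (i), close off in $V$ so that, for $\alpha\in C\cap S$, the set
$D\cap N_\alpha$ consists exactly of those $(\dot x,q)\in D$ in which
$\dot x$ is a $\PP_\alpha$-name and $q\in\PP_\alpha$. Arrange also that
for each nice $\PP_\alpha$-name $\dot x$, some maximal antichain of
$\PP_\theta$ consisting of conditions that decide $\dot x\in\dot\tau$ is
included in $\PP_\alpha$. This is possible by the ccc and the count of
names above. Treat $\T$ in the same way. For (ii) and (iii), note that
the parameters and the witnesses are coded by reals. For each
$\beta<\theta$ there is a $\beta'<\theta$ such that all parameters from
$V_\beta$ have witnesses in $V_{\beta'}$. The ordinals closed under
$\beta\mapsto\beta'$ form a club, which by the ccc includes a club from
$V$. This proves the claim.

Choose $\alpha\in C\cap S$ with $D\cap N_\alpha=D_\alpha$. In
$V_\alpha$, the family $\tau_\alpha$ is a topology that contains all
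cofinite sets and no singletons. It is sequential there by (ii): a set
in $V_\alpha$ that is not $\tau_\alpha$-closed is not $\tau$-closed, and
$\tau$-convergence implies $\tau_\alpha$-convergence. So $\tau_\alpha$
is admissible in $V_\alpha$, and $\sigma_\alpha=\tau_\alpha$. By (iii),
$\T_\alpha\subseteq\tau_\alpha^r$ is rich in $V_\alpha$.

By Lemma~\ref{seal}, in $V_{\alpha+1}$ there is an infinite set $A$ on
which $\T_\alpha$ is $\omega$-hitting. The model $V_\theta$ is an
extension of $V_{\alpha+1}$ by a finite support iteration of forcings
$\LL(\sigma)$ with $\sigma$ admissible. By Lemma~\ref{tame} and
Proposition~\ref{bh}, this iteration strongly preserves
$\omega$-hitting. Hence $\T_\alpha$, and with it $\T$, is
$\omega$-hitting on $A$ in $V_\theta$.
\end{proof}

\begin{theorem}\label{main}
It is consistent with ZFC, and with ${\mathfrak b}={\mathfrak c}$ being
arbitrarily large, that the following statements hold for Mal'tsev
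spaces, and in particular for topological groups.
\begin{itemize}
\item[\rm(1)] A Mal'tsev space is sequentially compact if and only if
each of its countable subsets has compact metrizable closure. Thus every
separable sequentially compact Mal'tsev space is compact and metrizable.
\item[\rm(2)] Every product of sequentially compact Mal'tsev spaces is
$\omega$-bounded, hence countably compact.
\end{itemize}
\end{theorem}
\begin{proof}
The hypotheses of Lemma~\ref{con} hold in the constructible universe for
every regular uncountable $\lambda$. So it is enough to derive (1) and
(2) from (H).

The condition in (1) is clearly sufficient for sequential compactness.
Conversely, given a countable subset of a sequentially compact Mal'tsev
space, let $X$ be the subalgebra it generates and let $M=\overline X$.
Then $M$ is a sequentially compact, hence pseudocompact, Mal'tsev space.
By Proposition~\ref{ru}, $X$ is a countable dense subalgebra of the
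compact Mal'tsev space $\beta M$, and it is relatively sequentially
compact there. By Lemma~\ref{metr}, $\beta M$ is metrizable. So $M$ is
metrizable and sequentially compact, and therefore compact. This proves
(1). Since $\omega$-boundedness is productive, (2) follows.
\end{proof}

Together with Theorem~\ref{ch} this settles Question~\ref{qss}.

\begin{corollary}
If ZFC is consistent, then the statement that every product of
sequentially compact topological groups is countably compact is
independent of ZFC. The same is true with Boolean groups, or with
Mal'tsev spaces, in place of topological groups.
\end{corollary}

\section{Remarks and open questions}
The existence of a separable sequentially compact group that is not
compact is also independent of ZFC. There is none under (H), while under
CH the closure in $G^p$ of the subgroup generated by the points $e^p_n$
is an example.

Lemma~\ref{metr}, applied to completions, yields a dichotomy that
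assumes no compactness beyond total boundedness.

\begin{corollary}
Assume {\rm(H)}. Every countable precompact group either is metrizable
or contains a sequence with no Cauchy subsequence.
\end{corollary}

A space of countable tightness whose countable subsets have metrizable
closures is Fr\'echet. So Theorem~\ref{main}(1) also gives the following.

\begin{corollary}
Assume {\rm(H)}. Every sequentially compact Mal'tsev space of countable
tightness is Fr\'echet.
\end{corollary}

Countably compact sequential spaces are sequentially compact and have
countable tightness. The last corollary therefore extends the theorem of
\cite{Sh} on countably compact sequential groups.

Statement (1) of Theorem~\ref{main} forces the splitting number
${\mathfrak s}$ to be $\omega_1$, since otherwise the separable group
$2^{\omega_1}$ is sequentially compact. In particular, (1) fails under
PFA, the axiom that gives a positive answer for hereditarily normal
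spaces. We do not know what happens to the weaker statement (2).

\begin{question}
Does PFA, or Martin's Axiom with the negation of CH, decide
Question~\ref{qss}?
\end{question}

The Invariant Ideal Axiom of \cite{HS1} is proved consistent by an
iteration similar to ours, but it speaks about group topologies, whereas
(H) is applied to sequential coreflections.

\begin{question}
Does the Invariant Ideal Axiom imply that every separable sequentially
compact Mal'tsev space is metrizable?
\end{question}

Finally, our results do not settle the Scarborough--Stone problem for
arbitrary regular spaces. By \cite{vD}, a model in which it has a
positive answer must satisfy ${\mathfrak b}<{\mathfrak c}$, which
suggests the following intermediate step.

\begin{question}
Is a positive answer to Question~\ref{qss} consistent with ${\mathfrak
b}<{\mathfrak c}$?
\end{question}

\end{document}
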